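\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fr}{fr}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Irregular points for arbitrary weights]{Irregular points for arbitrary weights: maps and amenable group actions with the shadowing property}
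\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a continuous map, or an action of a countable amenable group, which has the shadowing property and positive entropy. We prove that the points at which countably many prescribed methods of averaging all diverge form a set of full entropy. For maps, and for groups without nontrivial finite normal subgroups, the weights may be any sequence in $\ell^1$ which does not converge in norm. The proof needs only a weak exchange property, so it also applies to maps with almost specification and to all factors of these systems, including multidimensional sofic shifts.

As an application, we determine the topological pressure of the irregular set for every map with the shadowing property and every continuous potential.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous map of a compact metric space $(X,d)$ into itself. Given $\varphi\in C(X)=C(X,\R)$, denote by $I_\varphi(f)$ the set of points whose Birkhoff averages $\frac1n\sum_{i<n}\varphi(f^ix)$ diverge. The union $I(f)$ of these sets is the \emph{irregular set}. Every invariant measure vanishes on it, yet it often has the same entropy as $X$.

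This was discovered by Pesin and Pitskel \cite{PP} for the full shift. It was extended to subshifts of finite type and conformal repellers in \cite{BS}, and to maps with the specification property in \cite{CKS}. Thompson proved that a nonempty set $I_\varphi(f)$ has full pressure under specification \cite{Th1} and full entropy under almost specification \cite{Th2}. Our starting point is the theorem of Dong, Oprocha and Tian \cite{DOT}, which requires no transitivity: \emph{if $f$ has the shadowing property, then $I(f)$ has full entropy when $\htop(f)>0$ and is empty when $\htop(f)=0$.}

Several refinements have appeared since. Fory\'s-Krawiec, Kupka, Oprocha and Tian \cite{FKOT} estimated the entropy of $I_\varphi(f)$ through chain recurrent classes and showed that $\varphi$-irregular sets of full entropy are typical. Metric mean dimension was treated in \cite{FO}. The work closest to ours is that of Hou, Lin and Tian \cite{HLT}. They consider maps of positive entropy with shadowing or with a modified almost specification property, and a bounded sequence $(\vartheta_i)$ with $\limsup\frac1n\sum_{i<n}|\vartheta_i|>0$. They prove that the points $x$ for which $\frac1n\sum_{i<n}\vartheta_i\varphi(f^ix)\not\to0$ for some $\varphi$ form a set of full entropy. For amenable group actions, irregular sets were studied by Ren, Tian and Zhou \cite{RTZ} under the specification property.

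In this paper we allow arbitrary weights and arbitrary amenable groups, and we replace shadowing by a weaker assumption. Throughout, the \emph{time set} $\Gamma$ is one of the following:
\begin{itemize}
\item $\Gamma=\N_0$, acting by $gx=f^g(x)$ for a continuous map $f$; then we put $G=\Z$;
\item $\Gamma=G$ is a countably infinite amenable group acting by homeomorphisms.
\end{itemize}
For $a\in\ell^1(\Gamma)=\ell^1(\Gamma,\R)$ write
$$a(\varphi,x)=\sum_{g\in\Gamma}a(g)\varphi(gx).$$
A \emph{weight sequence} is any sequence $\ba=(a_n)$ in $\ell^1(\Gamma)$. Its irregular sets are
$$I_\varphi(\ba)=\{x: a_n(\varphi,x)\text{ has no finite limit}\},\qquad I(\ba)=\bigcup_{\varphi\in C(X)}I_\varphi(\ba).$$

The proofs in \cite{DOT,HLT} concatenate orbit segments to obtain a semi-horseshoe, that is, a compact set on which a power of $f$ factors onto a full shift. The first example shows that this route is closed already for $\Z^2$. The other two show what cannot be expected for groups.

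\begin{ex}
Subshifts of finite type over any countable group have the shadowing property (see \cite{CL,Me}). Boyle, Pavlov and Schraudner \cite{BPS} constructed $\Z^2$ subshifts of finite type with arbitrarily large entropy, in which every nonempty subsystem meets one fixed subshift of entropy zero. All minimal subsystems then have entropy zero. Since a nontrivial full shift has minimal subsystems of positive entropy, no subgroup of finite index has a semi-horseshoe.
\end{ex}

\begin{ex}\label{ex:zero}
The configurations in $\{0,1\}^{\Z^2}$ which are constant on columns form a subshift of finite type with entropy zero. It clearly contains points whose averages over squares diverge. So the zero entropy half of the theorem of \cite{DOT} does not extend to groups.
\end{ex}

\begin{ex}\label{ex:normal}
Let $N\ne\{e\}$ be a finite normal subgroup of $G$. The configurations in $\{0,1\}^G$ which are constant on cosets of $N$ form a subshift of finite type with entropy $\log 2/|N|$, and $N$ acts on it trivially. Take $s\in N\setminus\{e\}$, an enumeration $(g_n)$ of $G$, and $a_n=\delta_{g_ns}-\delta_{g_n}$. Then $\ba$ does not converge in $\ell^1$, but $I(\ba)=\emptyset$.
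\end{ex}

It turns out that finite normal subgroups are the only obstruction to the use of signed weights.

\begin{defn}\label{def:adm}
A weight sequence $\ba$ is \emph{admissible} if at least one of the following holds:
\begin{enumerate}[(i)]
\item $a_n\ge0$, $a_n(g)\to0$ for each $g$, and $\|a_n\|_1\not\to0$;
\item $G$ has no nontrivial finite normal subgroup and $\ba$ does not converge in the norm of $\ell^1(\Gamma)$.
\end{enumerate}
\end{defn}

Case (i) contains averages along any F\o lner sequence, logarithmic and Abel means, and averages along primes or squares. Case (ii) applies to all maps and all torsion-free groups, and contains the weights of \cite{HLT}.

Our dynamical assumption is the \emph{exchange property} of Definition~\ref{def:exch}. Roughly, it says that large pieces of orbits fall into a small exponential number of classes, and that pieces in the same class can be exchanged with a small mean error. It follows from shadowing and also from almost specification, although neither of these implies the other \cite{DOT}. We fix a tempered F\o lner sequence $(F_n)$, with $F_n=[0,n)$ for maps, and use it to define the Bowen entropy $\htop(Z)$ and the pressure $P(Z,\psi)$ of a set $Z\subset X$. Put
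$$P^+(\psi)=\sup\Big\{h_\mu+\int\psi\,d\mu:\ \mu\text{ is ergodic and }h_\mu>0\Big\},$$
where $\sup\emptyset=-\infty$. Our main theorem reads as follows.

\begin{thm}\label{thm:main}
Suppose that $(X,\Gamma)$ has positive entropy and is a factor of a system with the exchange property (for instance, of a system with the shadowing property). Let $\cA$ be a nonempty countable family of admissible weight sequences. Then for every $\varphi$ in a residual subset of $C(X)$ we have
$$P\Big(\bigcap_{\ba\in\cA}I_\varphi(\ba),\psi\Big)\ge P^+(\psi)\qquad\text{for all }\psi\in C(X).$$
In particular, $\bigcap_{\ba\in\cA}I_\varphi(\ba)$ has full entropy.
\end{thm}

Countability cannot be omitted, since the empirical measures of each point converge along some subsequence. If $\ba$ converges in norm, then obviously $I(\ba)=\emptyset$. Hence we get a dynamical counterpart of Schur's theorem on weak convergence in $\ell^1$.

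\begin{cor}\label{cor:dich}
Let $(X,\Gamma)$ be as in Theorem~\ref{thm:main}, and assume that $G$ has no nontrivial finite normal subgroup. Then every weight sequence $\ba$ satisfies exactly one of the following:
\begin{enumerate}
\item $\ba$ converges in $\ell^1(\Gamma)$ and $I(\ba)=\emptyset$;
\item $\ba$ does not converge in $\ell^1(\Gamma)$ and $I(\ba)$ has full entropy.
\end{enumerate}
\end{cor}

By Example~\ref{ex:normal}, the corollary fails for every other amenable group. Theorem~\ref{thm:main} contains the positive entropy half of the theorem of \cite{DOT}. It strengthens \cite[Theorems B and C]{HLT} from correlation with one weight to simultaneous divergence for countably many (see Remark~\ref{rem:HLT}). It also applies, without any mixing assumption, to every sofic shift of positive entropy over an amenable group. In particular, such shifts over $\Z^d$ are Bohr chaotic in the sense of \cite{FSV}. The theorem concerns generic $\varphi$, so it does not replace the results of \cite{Th1,Th2,FKOT,FO} about one prescribed function.

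For maps with shadowing the lower bound is exact.

\begin{thm}\label{thm:pressure}
If a continuous map $f\colon X\to X$ has the shadowing property, then
$$P(I(f),\psi)=P^+(\psi)\qquad\text{for all }\psi\in C(X).$$
The same holds with $I_\varphi(f)$ in place of $I(f)$, for all $\varphi$ in a residual subset of $C(X)$.
\end{thm}

Only the empty set has pressure $-\infty$, so the case $\psi=0$ gives both halves of the theorem of \cite{DOT}. In contrast to \cite{Th1}, the pressure need not be full: add an isolated fixed point to a full shift and let $\psi$ be large at this point.

To prove Theorem~\ref{thm:main} we never join one orbit to another. We keep a single orbit as a background and change it inside the tiles of a tiling. Exchanging patterns with a common boundary is a known idea, used for subshifts in \cite{QT} and, together with tilings of entropy zero, in \cite{BMP}. It was applied to shadowing in \cite{Me}, and our exchange property is modelled on the topological Markov properties of \cite{BGL}. Markers were used to produce correlation with a weight in \cite{Tal,HLT}. We obtain our markers by random coding in the manner of Shannon. The key point is that markers of size $N$ can be placed so as to capture a polynomially small portion of any weight, while false occurrences have probability exponentially small in $N$. The entropy is estimated by the distribution principle of \cite{TV}.

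\section{Preliminaries}

\subsection{Notions and notations}
A nonempty finite set $S\subset G$ is \emph{$(K,\delta)$-invariant} if $|KS\setminus S|\le\delta|S|$. A statement holds for \emph{sufficiently invariant} $S$ if it holds for all $(K,\delta)$-invariant $S$, for some finite $K\subset G$ and some $\delta>0$. Since $G$ is infinite, sufficiently invariant sets are as large as we wish. Put $\partial_KS=\{s\in S:Ks\not\subset S\}$. Then
\begin{equation}\label{eq:bd}
|\partial_KS|\le|K|\,|KS\setminus S|.
\end{equation}
A sequence $(F_n)$ is \emph{F\o lner} if it is eventually $(K,\delta)$-invariant for all $K$ and $\delta$. It is \emph{tempered} if $|\bigcup_{k<n}F_k^{-1}F_n|/|F_n|$ is bounded. Every F\o lner sequence has a tempered subsequence \cite{Li}. For finite $S\subset\Gamma$ put
\begin{gather*}
\bar d_S(x,y)=\frac1{|S|}\sum_{s\in S}d(sx,sy),\\
B_S(x,\delta)=\{y:d(sx,sy)<\delta\text{ for all }s\in S\}.
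\end{gather*}

\subsection{Invariant measures}
We refer to \cite{Wa,KL} for entropy theory and the variational principle. The entropy $h_\mu$ is the supremum of $h_\mu(\alpha)$ over finite Borel partitions $\alpha$ whose atoms have $\mu$-null boundaries. For an ergodic action of $G$ on $(Y,\mu)$ and $u\in L^1(\mu)$ we use three facts.
\begin{itemize}
\item (Mean ergodic theorem.) The averages $\frac1{|S|}\sum_{s\in S}u(sy)$ tend to $\int u\,d\mu$ in $L^1$ as $S$ becomes more and more invariant.
\item (Shannon--McMillan theorem \cite{Ki}.) In the same sense, $-\frac1{|S|}\log\mu(\alpha^S(y))$ tends to $h_\mu(\alpha)$. Here $\alpha^S(y)$ is the atom of $\bigvee_{s\in S}s^{-1}\alpha$ containing $y$.
\item (Pointwise ergodic theorem \cite{Li}.) Along a tempered F\o lner sequence the averages of $u$ converge to $\int u\,d\mu$ almost everywhere.
\end{itemize}

\subsection{Shadowing and the exchange property}
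A map $f$ has the \emph{shadowing property} if for each $\eps>0$ there is $\delta>0$ with the following property: whenever $d(fx_i,x_{i+1})<\delta$ for all $i\ge0$, some $x$ satisfies $d(f^ix,x_i)<\eps$ for all $i\geq 0$. A group action has the shadowing property if for each $\eps>0$ there are $\delta>0$ and a finite $K\subset G$ such that, whenever $d(kx_g,x_{kg})<\delta$ for all $k\in K$ and $g\in G$, some $x$ satisfies $d(gx,x_g)<\eps$ for all $g$.

We write $\cP(y)$ for the atom of a partition $\cP$ which contains $y$.

\begin{defn}\label{def:exch}
A group action $(X,G)$ has the \emph{exchange property} if for each $\eps>0$ one can assign to every sufficiently invariant set $S$ a Borel partition $\cP_S$ of $X$, with at most $e^{\eps|S|}$ atoms, so that the following holds. If $S_1c_1,\dots,S_mc_m$ are disjoint translates of such sets, $y\in X$, and $z_i\in\cP_{S_i}(c_iy)$, then some $x\in X$ satisfies
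$$\bar d_{S_i}(c_ix,z_i)\le\eps\qquad(1\le i\le m).$$

A map $f$ has the \emph{exchange property} if for each $\eps>0$ there are arbitrarily large $L$ and Borel partitions $\cP_L$ of $X$, with at most $e^{\eps L}$ atoms, so that the following holds. If $y,z_0,\dots,z_m\in\bigcap_nf^n(X)$ and $z_i\in\cP_L(f^{iL}y)$, then some $x\in X$ satisfies
$$\bar d_{[0,L)}(f^{iL}x,z_i)\le\eps\qquad(0\le i\le m).$$
\end{defn}

\subsection{Topological entropy and pressure}
For $Z\subset X$, $\psi\in C(X)$, $\theta\in\R$ and $\delta>0$ let
$$M(Z,\psi,\theta,\delta)=\lim_{N\to\infty}\inf\sum_i\exp\Big(-\theta|F_{n_i}|+\sum_{g\in F_{n_i}}\psi(gx_i)\Big).$$
The infimum is over all at most countable covers of $Z$ by balls $B_{F_{n_i}}(x_i,\delta)$ with $n_i\ge N$. Put
$$P(Z,\psi,\delta)=\inf\{\theta:M(Z,\psi,\theta,\delta)=0\},\qquad P(Z,\psi)=\lim_{\delta\to0}P(Z,\psi,\delta),$$
and $\htop(Z)=P(Z,0)$; see \cite{PP,ZC}. The quantity $P(Z,\psi,\delta)$ does not decrease as $\delta$ decreases, and on a countable union it is the supremum of its values on the members. Also $P(Z,\psi)\ge P(Z,\psi')-\|\psi-\psi'\|$. Using covers with all $n_i$ equal, we see that $\htop(Z)$ is at most the topological entropy $\htop(X,\Gamma)$ of the system. When equality holds, $Z$ has \emph{full entropy}.

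\subsection{Tilings}
Let $\mathcal S$ be a finite family of finite subsets of $G$ containing $e$, called \emph{shapes}. A \emph{tiling} is a map $t\colon G\to\mathcal S\cup\{0\}$ such that the \emph{tiles} $Sc$, where $t(c)=S\in\mathcal S$, partition $G$. A \emph{tiling system} is a nonempty closed set $\Omega$ of tilings which is invariant under the shift $(gt)(c)=t(cg)$. It has \emph{entropy zero} if for each $\eps>0$ and all sufficiently invariant $W$ there are at most $e^{\eps|W|}$ restrictions $t|_W$ with $t\in\Omega$.

\begin{thm}[Downarowicz, Huczek and Zhang \cite{DHZ}]\label{thm:DHZ}
For every finite $K\subset G$ and $\delta>0$ there is a tiling system of entropy zero whose shapes are $(K,\delta)$-invariant.
\end{thm}

\section{Some auxiliary lemmas}

We first check that the exchange property is implied by shadowing.

\begin{lem}\label{lem:shad}
Every system with the shadowing property has the exchange property.
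\end{lem}
\begin{proof}
Consider a group action. Let $K$ and $\delta$ correspond to $\eps$; we may assume that $e\in K=K^{-1}$. Take a finite Borel partition $\beta$ such that $d(kx,kx')<\delta/2$ for all $k\in K$ whenever $x'\in\beta(x)$. Put $\cP_S=\bigvee_{s\in\partial_KS}s^{-1}\beta$. By \eqref{eq:bd}, this partition has at most $e^{\eps|S|}$ atoms when $S$ is sufficiently invariant.

Given $y$, $S_ic_i$ and $z_i$ as in Definition~\ref{def:exch}, let $x_{sc_i}=sz_i$ for $s\in S_i$, and let $x_g=gy$ for all other $g$. Fix $g\in G$ and $k\in K$. If $g$ and $kg$ lie in the same set $S_ic_i$, then $kx_g=x_{kg}$. Otherwise neither lies in $\bigcup_i(S_i\setminus\partial_KS_i)c_i$, so $x_g\in\beta(gy)$ and $x_{kg}\in\beta(kgy)$. In that case
$$d(kx_g,x_{kg})\le d(kx_g,kgy)+d(kgy,x_{kg})<\delta.$$
A point which $\eps$-shadows $(x_g)$ is as required.

For a map, take $\beta$ with atoms of diameter less than $\delta$ and put $\cP_L=\beta\vee f^{-L}\beta$. Both $f^Lz_i$ and $z_{i+1}$ lie in $\beta(f^{(i+1)L}y)$. So the orbit segments of length $L$ of $z_0,\dots,z_{m-1}$, followed by the orbit of $z_m$, can be $\eps$-shadowed.
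\end{proof}

\begin{rem}\label{rem:HLT}
The modified almost specification property of \cite{HLT} follows from almost specification and from weak specification. It says that any finitely many orbit segments of length $L$ in $\bigcap_nf^n(X)$ can be consecutively $\eps$-traced with $o(L)$ mistakes in each. This gives the exchange property with $\cP_L=\{X\}$.

The setting of \cite{HLT} also allows $X=\bigcup_{i<k}f^i(Z)$, where only $(Z,f^k)$ has one of the tracing properties. Then $(X,f)$ is a factor of the tower $Z\times\{0,\dots,k-1\}$ over $(Z,f^k)$. The tower inherits the exchange property: for the length $kL$, divide each level according to $\cP_L$. So Theorem~\ref{thm:main} applies to these systems too.
\end{rem}

The next lemma lets us treat maps, groups and factors at the same time.

\begin{lem}\label{lem:lift}
Let $(X,\Gamma)$ be a factor of a system with the exchange property. There are an action of $G$ on a compact metric space $Y$ and a continuous map $\pi\colon Y\to X$, with $\pi(gy)=g\pi(y)$ for $g\in\Gamma$, such that:
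\begin{enumerate}
\item every ergodic measure on $X$ is the image of an ergodic measure on $Y$;
\item for every $\eps>0$, every finite $K\subset G$ and every $\delta>0$ there is a tiling system $\Omega$ of entropy zero with $(K,\delta)$-invariant shapes, and for each shape $S$ a Borel partition $\cP_S$ of $Y$ with at most $e^{\eps|S|}$ atoms, with the following property. If $y\in Y$, $t\in\Omega$, and $z_T\in\cP_S(cy)$ for each tile $T=Sc$ of $t$, then some $\hat x\in Y$ satisfies
\begin{equation}\label{eq:trace}
\sum_{s\in S}d\big(\pi(sc\hat x),\pi(sz_T)\big)\le\eps|S|\qquad\text{for every tile }T=Sc\text{ of }t.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Let $\rho\colon(X',d')\to(X,d)$ be a factor map from a system with the exchange property. By uniform continuity there is $C\ge1$ with $d(\rho u,\rho u')\le\eps/2+Cd'(u,u')$ for all $u,u'$. We use Definition~\ref{def:exch} for $X'$ with $\eps/(2C)$ in place of $\eps$.

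For a group, take $Y=X'$, $\pi=\rho$, and $\Omega$ from Theorem~\ref{thm:DHZ}. Each condition in \eqref{eq:trace} is closed and any finitely many can be satisfied. So (2) follows by compactness.

For a map $f'\colon X'\to X'$, let $Y=\{y\in(X')^{\Z}:f'(y_i)=y_{i+1}\text{ for all }i\}$ with the shift, and let $\pi(y)=\rho(y_0)$. All coordinates of points of $Y$ lie in $\bigcap_n(f')^n(X')$. Take a large $L$ from Definition~\ref{def:exch}, let $\Omega$ consist of the $L$ tilings with the single shape $[0,L)$, and pull $\cP_L$ back by $y\mapsto y_0$. For each $m$, the definition gives an orbit of $f'$, indexed by a half-line containing all tiles which meet $[-m,m]$, that satisfies the required inequality on these tiles. A coordinatewise limit of a subsequence of these orbits is a point $\hat x\in Y$ satisfying \eqref{eq:trace}.

Finally, (1) is the standard fact that ergodic measures lift through factor maps of amenable actions and to natural extensions.
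\end{proof}

For signed weights, a marker must not resemble its own translates. The following lemma deals with translations of finite order. It has no content for torsion-free groups.

\begin{lem}\label{lem:window}
Assume that $G$ has no nontrivial finite normal subgroup. For every $\kappa>0$, every finite $K\subset G$ and every $\delta>0$ there is a $(K,\delta)$-invariant set $W$ such that
\begin{equation}\label{eq:window}
|\{w\in W:ws\in W\}|\le\kappa|W|\qquad\text{for every }s\ne e\text{ of finite order}.
\end{equation}
\end{lem}
\begin{proof}
By Dicman's lemma \cite[14.5.7]{Ro}, a finite conjugacy class of elements of finite order generates a finite normal subgroup. So the centralizer $C$ of any $q\ne e$ of finite order has infinite index. If $g_1,\dots,g_M$ lie in distinct left cosets of $C$ and $u\in G$, then the sets $g_i(F_n\cap Cu)$ are disjoint. Thus $M|F_n\cap Cu|\le|\bigcup_ig_iF_n|$. As $M$ is arbitrary,
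\begin{equation}\label{eq:coset}
\sup_u|F_n\cap Cu|/|F_n|\to0.
\end{equation}

Take a $(K,\delta)$-invariant set $W_0$, put $Q=W_0^{-1}W_0$, and fix $m\ge2/\kappa$. Choose $u_1,\dots,u_m\in F_n$ independently and uniformly. We claim that, with probability tending to $1$:
\begin{enumerate}[(a)]
\item the sets $W_0u_i$ are disjoint;
\item if $i\ne k$, $q,q'\in Q$, and $u_i^{-1}qu_j=u_k^{-1}q'u_l$ is a nontrivial element of finite order, then $(j,l)=(k,i)$.
\end{enumerate}
Part (a) is clear. In (b) there are finitely many equations to exclude. If some index occurs exactly once among $i,j,k,l$, the equation has probability at most $1/|F_n|$. The only other case to exclude is $(j,l)=(i,k)$. Then $q\ne e$ has finite order and, given $u_k$, the equation confines $u_i$ to one right coset of the centralizer of $q$. So \eqref{eq:coset} proves the claim.

Fix $u_i$ satisfying (a) and (b). The set $W=\bigcup_iW_0u_i$ is $(K,\delta)$-invariant. Let $s\ne e$ have finite order, and suppose that $w\in W_0u_i$ and $ws\in W_0u_j$. Then $s\in u_i^{-1}Qu_j$. By (b), every $w'\in W$ with $w's\in W$ lies in $W_0u_i\cup W_0u_j$. This set has at most $2|W|/m\le\kappa|W|$ elements.
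\end{proof}

Call a weight sequence $\bb=(b_n)$ \emph{normalized} if $b_n(g)\to0$ for each $g$, and for all $n$
$$\|b_n\|_1\le1,\qquad\sum_g\max\{b_n(g),0\}\ge1/4.$$

\begin{lem}\label{lem:weights}
Every admissible weight sequence $\ba$ satisfies one of the following.
\begin{enumerate}[(A)]
\item There is a normalized $\bb$ with $I_\varphi(\bb)\subset I_\varphi(\ba)$ for all $\varphi$.
\item There is a nonzero $b\in\ell^1(\Gamma)$ with $\{x:b(\varphi,x)\ne0\}\subset I_\varphi(\ba)$ for all $\varphi$.
\end{enumerate}
In case \textup{(i)} of Definition~\ref{def:adm}, \textup{(A)} holds with a nonnegative $\bb$.
\end{lem}
\begin{proof}
The sets $I_\varphi$ do not grow when we pass to a subsequence, multiply by a constant, or subtract a fixed element of $\ell^1$. If $\ba$ is unbounded, pass to a subsequence with $0<\|a_n\|_1\to\infty$ and replace it by
$$a_1/\|a_1\|_1,\ 0,\ a_2/\|a_2\|_1,\ 0,\ \dots$$
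The new sequence is admissible of the same type, and its sums tend to $0$ whenever the old sums converge. So we may assume that $\ba$ is bounded.

Suppose that some subsequence converges pointwise but not in norm. In case (i) this always happens, with limit $0$. Subtract the limit, which lies in $\ell^1$. Pass to a further subsequence whose norms tend to some $m>0$, and along which the positive parts, or else the negative parts, carry at least half of the norm. After multiplying by $\pm2/(3m)$ and dropping finitely many terms, we get (A).

Otherwise, by the diagonal argument, every subsequence of $\ba$ has a norm convergent subsequence. Since $\ba$ does not converge, it has two distinct limit points. Their difference $b$ satisfies (B).
\end{proof}

The last lemma passes from particular functions to generic ones.

\begin{lem}\label{lem:generic}
Let $\nu$ be a Borel probability measure on $X$ and let $q\colon C(X)\times X\to[0,\infty)$ be Borel. Assume that $q(\cdot,x)$ is a continuous seminorm for every $x$, and is nonzero for $\nu$-a.e.\ $x$. Then for every $\varphi$ in a residual subset of $C(X)$ we have $q(\varphi,x)>0$ for $\nu$-a.e.\ $x$.
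\end{lem}
\begin{proof}
By Fatou's lemma the sets $\mathcal U_m=\{\varphi:\nu\{x:q(\varphi,x)>0\}>1-1/m\}$ are open. It suffices to show that they are dense. Let $(\varphi_i)$ be a dense sequence in $C(X)$. For some $N$, the set $Z=\{x:\max_{i\le N}q(\varphi_i,x)>0\}$ has measure greater than $1-1/m$. Fix $\varphi$. For each $x\in Z$, the set of $t\in\R^N$ with $q(\varphi+\sum_it_i\varphi_i,x)=0$ is empty or a proper affine subspace. By Fubini's theorem, $\varphi+\sum_it_i\varphi_i\in\mathcal U_m$ for Lebesgue almost every $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Most of the work goes into the following statement.

\begin{thm}\label{thm:key}
Let $(X,\Gamma)$ be a factor of a system with the exchange property. Let $\ba^j=(a^j_n)_n$, $j\ge1$, be normalized weight sequences, all of them nonnegative if $G$ has a nontrivial finite normal subgroup. Let $\mu$ be ergodic, $0<h<h_\mu$, $\eta>0$ and $\psi\in C(X)$. Then there are a Borel probability measure $\nu$ on $X$ and functions $\varphi_j\in C(X)$ such that:
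\begin{enumerate}
\item $\nu(I_{\varphi_j}(\ba^j))=1$ for every $j$;
\item $P(Z,\psi)\ge h+\int\psi\,d\mu-\eta$ for every Borel set $Z$ with $\nu(Z)>0$.
\end{enumerate}
\end{thm}
\begin{proof}
Subtracting a constant from $\psi$, we may assume that $\int\psi\,d\mu=0$. Take $Y$ and $\pi$ from Lemma~\ref{lem:lift} and an ergodic lift $\hat\mu$ of $\mu$. There are five steps.
\begin{enumerate}[1.]
\item Find tiles which can be refilled in many ways.
\item Choose windows for the markers and fix a background orbit.
\item Choose the positions of the markers.
\item Choose the fillings at random and prove (1).
\item Prove (2).
\end{enumerate}

\textbf{Step 1.} Choose a finite Borel partition $\alpha=\{X_u\}_{u\in\Lambda}$ of $X$ with $\mu$-null boundaries, and a number $h'$, such that $h<h'<h_\mu(\alpha)$. We write $\alpha(x)=u$ when $x\in X_u$. For $0<\kappa<1/12$ put
$$\gamma=-6\kappa\log(6\kappa)-(1-6\kappa)\log(1-6\kappa)+6\kappa\log|\Lambda|.$$
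The usual bound on binomial coefficients gives the following fact.
\begin{itemize}
\item[(H)] In a set with at most $N$ elements, there are at most $e^{\gamma N}$ ways to choose a subset $\Delta$ with $|\Delta|\le6\kappa N$ together with a map $\Delta\to\Lambda$.
\end{itemize}
Fix $\kappa$ so small that
\begin{equation}\label{eq:kappa}
\gamma+2\kappa+2\kappa h\le h/2,\qquad\gamma+3\kappa h+2\kappa+5\kappa\|\psi\|\le\eta.
\end{equation}
Next fix $r\in(0,1)$ such that $d(x,x')<r$ implies $|\psi(x)-\psi(x')|\le\kappa$, and such that the set
$$X^\circ=\{x:\dist(x,X\setminus X_{\alpha(x)})\ge r\}$$
satisfies $\mu(X^\circ)>1-\kappa$. Put $\eps=\min\{\kappa r/2,(h'-h)/2\}$ and
$$v_u(x)=\max\{0,\,1-\dist(x,X\setminus X_u)/r\}\qquad(u\in\Lambda).$$
The function $v_u$ is $1/r$-Lipschitz, equals $1$ outside $X_u$, and vanishes on $X_u\cap X^\circ$.

The \emph{$S$-name} of $z\in Y$ is the word $(\alpha(\pi(sz)))_{s\in S}$. Let $Y_S$ be the set of $z\in Y$ such that:
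\begin{enumerate}[(a)]
\item the points with the same $S$-name as $z$ have $\hat\mu$-measure at most $e^{-h'|S|}$;
\item $\pi(sz)\notin X^\circ$ for at most $2\kappa|S|$ elements $s\in S$;
\item $\sum_{s\in S}\psi(\pi(sz))\ge-\kappa|S|$.
\end{enumerate}
By the Shannon--McMillan and mean ergodic theorems, all sufficiently invariant $S$ satisfy $\hat\mu(Y_S)\ge1-\kappa/2$ and $e^{-(h'-h)|S|/2}\le\kappa/2$. Apply Lemma~\ref{lem:lift} with our $\eps$ to get a tiling system $\Omega$ whose shapes satisfy these two inequalities, together with partitions $\cP_S$.

Call an atom $A\in\cP_S$ \emph{good} if the points of $A\cap Y_S$ have at least $e^{h|S|}$ different $S$-names, and \emph{bad} otherwise. By (a), the bad atoms of $\cP_S$ have total measure at most
\begin{equation}\label{eq:bad}
\kappa/2+e^{\eps|S|}e^{h|S|}e^{-h'|S|}\le\kappa.
\end{equation}
For each good atom fix a set $E(S,A)\subset A\cap Y_S$ of at least $e^{h|S|}$ points with pairwise different $S$-names.

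\medskip
\textbf{Step 2.} Given $\xi=(y,t)\in Y\times\Omega$, call a tile $Sc$ of $t$ \emph{good} or \emph{bad} according to the atom $\cP_S(cy)$. Let $\mathcal B$ be the set of $\xi$ for which $e$ lies in a bad tile. Then $g\xi\in\mathcal B$ exactly when $g$ lies in a bad tile of $\xi$. By \eqref{eq:bad}, the product of $\hat\mu$ with any invariant measure on $\Omega$ gives $\mathcal B$ measure at most $\kappa$. Fix an ergodic component $m$ of such a product with $m(\mathcal B)\le\kappa$.

For a finite set $W\subset G$ and $g\in G$ define the \emph{frame}
$$\fr_W(\xi,g)=\{(S,c,A):\ Sc\subset W,\ t(cg)=S,\ A=\cP_S(cgy)\text{ is good}\}.$$
It lists the good tiles inside $Wg$ together with their atoms, and $\fr_W(\xi,g)=\fr_W(g\xi,e)$. For a frame $\ff$, let $W_\ff\subset W$ be the union of the sets $Sc$ over $(S,c,A)\in\ff$. Let $\fF_W$ be the set of all frames $\ff=\fr_W(\xi,e)$, $\xi\in Y\times\Omega$, with $|W_\ff|\ge(1-2\kappa)|W|$.

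A frame $\fr_W(\xi,e)$ is determined by $t|_W$ and by one atom for each tile contained in $W$. Since $\Omega$ has entropy zero and $\eps\le\kappa$, we have $|\fF_W|\le e^{2\kappa|W|}$ for sufficiently invariant $W$.

Let $Q$ be the union of the sets $SS^{-1}$ over all shapes. The tile containing an element $w$ is a subset of $Qw$. Hence each $w\in W\setminus\partial_QW$ with $w\xi\notin\mathcal B$ lies in $W_\ff$, where $\ff=\fr_W(\xi,e)$. By \eqref{eq:bd} and the mean ergodic theorem, $m\{\xi:\fr_W(\xi,e)\notin\fF_W\}$ tends to $0$ as $W$ becomes more and more invariant.

Put $M_j=\lceil2^{j+1}/\kappa\rceil$. For each $j\ge1$ we can now choose a finite set $W_j\subset\Gamma$ such that, writing $\fF_j=\fF_{W_j}$ and $\tau_j=\frac1{16}(M_j|W_j|)^{-4}$:
\begin{enumerate}[(W1)]
\item $|\fF_j|\le e^{2\kappa|W_j|}$ and $m\{\xi:\fr_{W_j}(\xi,e)\notin\fF_j\}\le2^{-j-5}$;
\item $|QW_j|\le2|W_j|$;
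\item $e^{-h|W_j|/2}\le2^{-j-4}\tau_j$;
\item if $G$ has no nontrivial finite normal subgroup, then $W_j$ satisfies \eqref{eq:window}.
\end{enumerate}
Condition (W3) holds as soon as $|W_j|$ is large. For a map we take a long interval $[0,N)$, and (W4) is vacuous. For a group we use Lemma~\ref{lem:window}.

Call $g$ \emph{$j$-usable} for $\xi$ if $\fr_{W_j}(\xi,g)\in\fF_j$. Let $\beta^j_n(\xi)$ be the sum of $|a^j_n(g)|$ over the elements $g\in\Gamma$ which are not $j$-usable. Since $m$ is invariant, $\int\beta^j_n\,dm\le2^{-j-5}$. By Fatou's lemma and Markov's inequality,
$$m\{\xi:\liminf_n\beta^j_n(\xi)\ge1/8\}\le2^{-j-2}.$$
These bounds sum to $1/4$. Using also the pointwise ergodic theorem, we can fix $\xi=(y,t)$ such that:
\begin{enumerate}[(B1)]
\item for each $j$, we have $\beta_n^j(\xi)<1/8$ for infinitely many $n$;
\item $\lim_n|\{g\in F_n:g\text{ lies in a bad tile}\}|/|F_n|\le\kappa$.
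\end{enumerate}
From now on, tiles and usable elements refer to this $\xi$.

\medskip
\textbf{Step 3.} Choose $V_j\subset G$ with $V_j\supset W_j$ and $|V_j|=M_j|W_j|$. Choose $N_j$ such that $|V_jW_j^{-1}F_n|\le2|F_n|$ for $n>N_j$. Let $(j_k,i_k)_{k\ge1}$ be a sequence which takes each value in $\{1,2,\dots\}\times\{0,1\}$ infinitely often. By induction, choose $n_1<n_2<\cdots$ and finite sets $R_k\subset\Gamma$ such that, with $j=j_k$ and $b_k=a^{j}_{n_k}$:
\begin{enumerate}[(R1)]
\item $\beta^{j}_{n_k}(\xi)<1/8$ and $\sum_{g\notin R_k}|b_k(g)|\le2^{-k-3}$;
\item $V_jR_k$ is disjoint from $V_{j_l}R_l$ for $l<k$, and from $F_n$ for $n\le N_j$.
\end{enumerate}
This is possible by (B1). Indeed, (R2) only requires $R_k$ to avoid a finite set, and $a^j_n\to0$ pointwise.

We define sets $J_k\subset R_k$. If $i_k=0$, let $J_k=\emptyset$. If $i_k=1$ and $j=j_k$, consider the $j$-usable elements $g\in R_k$ with $b_k(g)>0$. Their total weight is at least $\frac14-\frac18-\frac1{16}=\frac1{16}$. Put an element $g$ of largest weight into $J_k$, discard all elements of $(V_j^{-1}V_j)^2g$, and repeat until nothing is left. Each step discards at most $|V_j|^4$ elements, none heavier than $g$. Therefore
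\begin{equation}\label{eq:gain}
\sum_{g\in J_k}b_k(g)\ge\tau_{j_k}\qquad\text{if }i_k=1.
\end{equation}

The sets $W_{j_k}g$, for $k\ge1$ and $g\in J_k$, will be called \emph{marked windows}. By construction and (R2), even the larger sets $V_{j_k}g$ are pairwise disjoint. If $W_jg$ meets both $W_jg'$ and $W_jg''$, then $g'\in(W_j^{-1}W_j)^2g''$. Together with (R2), this shows:
\begin{itemize}
\item[(M)] For $g\in R_k$, the set $W_{j_k}g$ meets at most one marked window, and such a window has the form $W_{j_k}g'$ with $g'\in J_k$.
\end{itemize}

Let $U$ be the union of all marked windows. We claim that
\begin{equation}\label{eq:sparse}
|U\cap F_n|\le\kappa|F_n|\qquad\text{for all }n.
\end{equation}
Fix $j$ and consider the marked windows with $j_k=j$. If $n\le N_j$, none of them meets $F_n$. If $n>N_j$ and $W_jg$ meets $F_n$, then $V_jg\subset V_jW_j^{-1}F_n$. So at most $2|F_n|/|V_j|$ of them meet $F_n$, and they cover at most $2|F_n|/M_j\le2^{-j}\kappa|F_n|$ elements. Summing over $j$ gives \eqref{eq:sparse}.

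\medskip
\textbf{Step 4.} A good tile is \emph{marked} if it is contained in a marked window, and \emph{free} otherwise. Choose the following points uniformly and all independently:
\begin{itemize}
\item a point $z^{j,\ff}_{S,c,A}\in E(S,A)$ for each $j\ge1$, $\ff\in\fF_j$ and $(S,c,A)\in\ff$;
\item a point $\zeta_T\in E(S,\cP_S(cy))$ for each free tile $T=Sc$.
\end{itemize}
The first family is the \emph{code}. It defines \emph{codewords} $p^{j,\ff}\colon(W_j)_\ff\to\Lambda$ by
$$p^{j,\ff}(sc)=\alpha\big(\pi(sz^{j,\ff}_{S,c,A})\big)\qquad(s\in S,\ (S,c,A)\in\ff).$$
Each $p^{j,\ff}$ is uniformly distributed over at least $e^{h(1-2\kappa)|W_j|}$ words.

We now fill the tiles. For a bad tile $T=Sc$ put $z_T=cy$, and for a free tile put $z_T=\zeta_T$. A marked tile can be written uniquely as $T=Scg$, where $g\in J_k$ and $(S,c,A)\in\ff=\fr_{W_{j_k}}(\xi,g)$. For such a tile put $z_T=z^{j_k,\ff}_{S,c,A}$. Define
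$$z(sc)=\pi(sz_T),\qquad\lambda(sc)=\alpha(z(sc))\qquad(T=Sc\text{ a tile},\ s\in S).$$
Every $z_T$ lies in the atom required by Lemma~\ref{lem:lift}. Let $\hat x$ be any point satisfying \eqref{eq:trace}, and let $x=\pi(\hat x)$.

Next we define the test functions. Fix a continuous $\chi\colon\R\to[0,1]$ which equals $1$ on $(-\infty,3\kappa]$ and $0$ on $[4\kappa,\infty)$. For $x'\in X$ put
$$D_{j,\ff}(x')=\frac1{|W_j|}\sum_{w\in(W_j)_\ff}v_{p^{j,\ff}(w)}(wx'),\qquad\varphi_j(x')=\chi\Big(\min_{\ff\in\fF_j}D_{j,\ff}(x')\Big).$$
The function $\varphi_j$ is continuous and depends only on the code.

Fix $k$ and $g\in R_k$, and write $j=j_k$ and $W=W_j$. The tiles which meet $Wg$ are contained in $QWg$. By \eqref{eq:trace}, (W2) and the Lipschitz property of $v_u$, every $\ff\in\fF_j$ satisfies
\begin{equation}\label{eq:score}
\Big|D_{j,\ff}(gx)-\frac1{|W|}\sum_{w\in W_\ff}v_{p^{j,\ff}(w)}(z(wg))\Big|\le\frac{2\eps}r\le\kappa.
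\end{equation}
If $g\in J_k$ and $\ff=\fr_W(\xi,g)$, then $\lambda(wg)=p^{j,\ff}(w)$ for all $w\in W_\ff$. By (b) and \eqref{eq:score} we get $D_{j,\ff}(gx)\le3\kappa$. Thus
\begin{equation}\label{eq:one}
\varphi_j(gx)=1\qquad\text{for }g\in J_k.
\end{equation}
Say that $\ff\in\fF_j$ \emph{matches at $g$} if $p^{j,\ff}(w)\ne\lambda(wg)$ for at most $5\kappa|W|$ elements $w\in W_\ff$. Let $\mathcal M_{k,g}$ be the event that some $\ff\in\fF_j$ matches at $g$. This event does not depend on the choice of $\hat x$. Since $v_u=1$ outside $X_u$, \eqref{eq:score} gives
\begin{equation}\label{eq:zero}
\varphi_j(gx)=0\qquad\text{unless }\mathcal M_{k,g}\text{ occurs}.
\end{equation}

\emph{Claim. Let $g\in R_k\setminus J_k$. If $i_k=0$, or if $G$ has no nontrivial finite normal subgroup, then $\mathbb P(\mathcal M_{k,g})\le e^{-h|W|/2}$.}

Fix $\ff\in\fF_j$ and condition on all the random points except those which define $p=p^{j,\ff}$. We show that at most $e^{\gamma|W|}$ values of $p$ make $\ff$ match at $g$. If $Wg$ meets no marked window $Wg'$ with $\fr_W(\xi,g')=\ff$, then by (M) the word $\lambda|_{Wg}$ is fixed by the conditioning, and the bound follows from (H). This is always the case when $i_k=0$.

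Otherwise, by (M), $Wg$ meets exactly one marked window $Wg'$, and its frame is $\ff$. Put $s=g(g')^{-1}\ne e$, so that $wg=(ws)g'$. For $w\in W_\ff$ there are two cases. If $ws\in W_\ff$, then $\lambda(wg)=p(ws)$. If $ws\notin W_\ff$, then $wg$ lies in a free or bad tile, and $\lambda(wg)$ is fixed by the conditioning.

Suppose that $\ff$ matches at $g$, and let $\Delta=\{w\in W_\ff:p(w)\ne\lambda(wg)\}$. If $s$ has finite order, add to $\Delta$ all $w\in W_\ff$ with $ws\in W$. By (W4), $|\Delta|\le6\kappa|W|$. For $w\in W_\ff\setminus\Delta$, the symbol $p(w)$ equals $p(ws)$ if $ws\in W_\ff$, and is known otherwise. The sequence $w,ws,ws^2,\dots$ must leave $W_\ff$: it does so at the first step if $s$ has finite order, and eventually if $s$ has infinite order. Hence $p$ is determined by $\Delta$ and $p|_\Delta$, and the bound again follows from (H).

Summing over $\ff$ and using (W1) and \eqref{eq:kappa}, we obtain
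$$\mathbb P(\mathcal M_{k,g})\le e^{2\kappa|W|}\,e^{\gamma|W|}\,e^{-h(1-2\kappa)|W|}\le e^{-h|W|/2}.$$
The claim is proved.

Put $R_k'=R_k$ if $i_k=0$, and $R_k'=\{g\in R_k:b_k(g)<0\}$ if $i_k=1$. Let
$$e_k=\sum_{g\in R_k'}|b_k(g)|\,\mathbf 1_{\mathcal M_{k,g}}.$$
If $i_k=1$ and $G$ has a nontrivial finite normal subgroup, then $R_k'$ is empty. So the claim applies to every $g\in R_k'$, and $\mathbb E\,e_k\le e^{-h|W_{j_k}|/2}$. By Fatou's lemma, Markov's inequality and (W3), each pair $(j,i)$ satisfies
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty,\ (j_k,i_k)=(j,i)}e_k<\tau_j/4
\end{equation}
with probability at least $1-2^{-j-2}$. So with probability at least $1/2$, \eqref{eq:liminf} holds for all pairs at once. On the other hand, \eqref{eq:gain}, \eqref{eq:one}, \eqref{eq:zero} and (R1) give, for $j=j_k$,
\begin{align*}
b_k(\varphi_j,x)&\le e_k+2^{-k}&&\text{if }i_k=0,\\
b_k(\varphi_j,x)&\ge\tau_j-e_k-2^{-k}&&\text{if }i_k=1.
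\end{align*}
Therefore, when \eqref{eq:liminf} holds for all pairs, we have for every $j$
\begin{equation}\label{eq:osc}
\liminf_na^j_n(\varphi_j,x)\le\tau_j/4<3\tau_j/4\le\limsup_na^j_n(\varphi_j,x).
\end{equation}

By Fubini's theorem we can fix the code, and with it the functions $\varphi_j$, so that the set $\Sigma$ of those $\zeta=(\zeta_T)$ for which \eqref{eq:liminf} holds for all pairs has probability at least $1/2$. The pairs $(\zeta,\hat x)$ satisfying \eqref{eq:trace} form a compact metrizable space, which projects onto the space of all $\zeta$. A continuous surjection between compact metric spaces has a Borel section. So we can choose $x=x(\zeta)$ as a Borel function of $\zeta$. Let $\nu$ be the distribution of $x(\zeta)$ conditioned on $\zeta\in\Sigma$. Then (1) follows from \eqref{eq:osc}.

\medskip
\textbf{Step 5.} Let $U_n$ be the union of the free tiles contained in $F_n$. An element of $F_n\setminus U_n$ lies in a bad tile, in $U$, or in $\partial_QF_n$. By (B2), \eqref{eq:sparse} and \eqref{eq:bd}, there is $n_0$ such that $|U_n|\ge(1-3\kappa)|F_n|$ for all $n\ge n_0$.

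Let $n\ge n_0$, and suppose that a ball $B=B_{F_n}(x_0,r/2)$ contains $x=x(\zeta)$. By \eqref{eq:trace}, we have $d(gx,z(g))\ge r/2$ for at most $2\eps|U_n|/r\le\kappa|F_n|$ elements $g\in U_n$. All other $g\in U_n$ satisfy $d(gx_0,z(g))<r$. This has two consequences.

First, by (c) and the choice of $r$,
$$\sum_{g\in F_n}\psi(gx_0)\ge\sum_{g\in U_n}\psi(z(g))-(\kappa+2\kappa\|\psi\|+3\kappa\|\psi\|)|F_n|\ge-(2\kappa+5\kappa\|\psi\|)|F_n|.$$
Second, by (b) and the definition of $X^\circ$, we have $\lambda(g)=\alpha(gx_0)$ for all but at most $3\kappa|F_n|$ elements $g\in U_n$. By (H), this leaves at most $e^{\gamma|F_n|}$ possibilities for the word $\lambda|_{U_n}$. Before conditioning on $\Sigma$, this word is uniformly distributed over at least $e^{h|U_n|}$ values. Combining both facts with \eqref{eq:kappa}, we get
$$\nu(B)\le2e^{(\gamma-h(1-3\kappa))|F_n|}\le2\exp\Big(-(h-\eta)|F_n|+\sum_{g\in F_n}\psi(gx_0)\Big).$$
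The resulting bound on $\nu(B)$ is trivial if $B$ contains no point $x(\zeta)$. Summing over a cover of $Z$, we obtain $M(Z,\psi,h-\eta,r/2)\ge\nu(Z)/2>0$. This proves (2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Fix $\psi\in C(X)$ and a real number $\theta<P^+(\psi)$. Choose an ergodic $\mu$, $0<h<h_\mu$ and $\eta>0$ with $h+\int\psi\,d\mu-\eta\ge\theta$.

We form a countable list of normalized sequences, with repetitions if necessary. For each $\ba\in\cA$ satisfying Lemma~\ref{lem:weights}(A) we include the corresponding $\bb$. If $G$ has a nontrivial finite normal subgroup, this accounts for all of $\cA$, and we take the sequences $\bb$ nonnegative. Otherwise we also include the sequences
\begin{equation}\label{eq:extra}
\big(\tfrac12(\delta_{g_ng}-\delta_{g_ng'})\big)_n\qquad(g,g'\in\Gamma,\ g\ne g'),
\end{equation}
where $(g_n)$ is an enumeration of $\Gamma$. Let $\nu$ be given by Theorem~\ref{thm:key} for this list.

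Let $\ba\in\cA$. In case (A) put
$$q(\varphi,x)=\limsup_nb_n(\varphi,x)-\liminf_nb_n(\varphi,x).$$
By Theorem~\ref{thm:key}(1), the seminorm $q(\cdot,x)$ is nonzero for $\nu$-a.e.\ $x$. Otherwise (B) holds, and we put $q(\varphi,x)=|b(\varphi,x)|$. If $gx=g'x$, then the sums defined by \eqref{eq:extra} vanish at $x$. So $g\mapsto gx$ is injective for $\nu$-a.e.\ $x$. For such $x$ the signed measure $\sum_gb(g)\delta_{gx}$ is nonzero, and again $q(\cdot,x)\ne0$.

In both cases Lemma~\ref{lem:generic} applies, and $q(\varphi,x)>0$ implies $x\in I_\varphi(\ba)$. Since $\cA$ is countable, there is a residual set $\mathcal R(\psi,\theta)$ of functions $\varphi$ for which the Borel set $Z_\varphi=\bigcap_{\ba\in\cA}I_\varphi(\ba)$ has full $\nu$-measure. By Theorem~\ref{thm:key}(2), $P(Z_\varphi,\psi)\ge\theta$ for these $\varphi$.

Intersect the sets $\mathcal R(\psi,\theta)$ over $\psi$ in a countable dense subset of $C(X)$ and rational $\theta<P^+(\psi)$. For $\varphi$ in the intersection, $P(Z_\varphi,\psi)\ge P^+(\psi)$ holds for a dense set of $\psi$. Each side changes by at most $\|\psi-\psi'\|$ when $\psi$ is replaced by $\psi'$, so the inequality holds for all $\psi$. Finally, $P^+(0)=\htop(X,\Gamma)$ by the variational principle, so $Z_\varphi$ has full entropy.
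\end{proof}

\section{Proof of Theorem~\ref{thm:pressure}}

It remains to bound the pressure of $I(f)$ from above. We begin with the $\omega$-limit set $\omega(x)$ of a single irregular point. The proof uses the usual construction of a semi-horseshoe from two loops, as in \cite{DOT}. By $P(f|_{\omega(x)},\psi)$ we mean the classical pressure of this compact subsystem.

\begin{lem}\label{lem:omega}
Let $f$ have the shadowing property and let $x\in I(f)$. Then $\htop(f)>0$, and $P(f|_{\omega(x)},\psi)\le P^+(\psi)$ for all $\psi\in C(X)$.
\end{lem}
\begin{proof}
Let $\mu$ be an ergodic measure on $\omega(x)$ and let $\eta>0$. We will find an ergodic measure $\tilde\mu$ on $X$ with $h_{\tilde\mu}>0$ and $\int\psi\,d\tilde\mu\ge\int\psi\,d\mu-3\eta$. This gives $\htop(f)>0$. It also gives $h_\mu+\int\psi\,d\mu\le P^+(\psi)$ when $h_\mu=0$, and this inequality is trivial when $h_\mu>0$. The lemma then follows from the variational principle.

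The empirical measures of $x$ have two distinct limit points, so $\omega(x)$ carries an ergodic measure $\mu'\ne\mu$. Choose $\varphi\in C(X)$ with $\int\varphi\,d\mu=0$ and $\int\varphi\,d\mu'=1$. Take $\eps>0$ such that $d(u,u')\le2\eps$ implies $|\varphi(u)-\varphi(u')|<1/2$ and $|\psi(u)-\psi(u')|<\eta$. Let $\delta$ correspond to $\eps$ by shadowing.

Fix $q\in\omega(x)$. A \emph{loop} is a sequence $(u_0,\dots,u_{\ell-1})$ with $u_0=q$ and $d(fu_i,u_{i+1})<\delta$ for $i<\ell$, where $u_\ell=q$. Any two points of $\omega(x)$ are joined by a $\delta$-chain in $\omega(x)$ \cite{HSZ}. By compactness, the chains to and from $q$ can be chosen of bounded length. Closing up long orbit segments of generic points of $\mu$ and $\mu'$, we get loops $\mathbf u$ and $\mathbf v$ with the following properties. Along $\mathbf u$, the average of $\varphi$ is less than $1/4$ and that of $\psi$ exceeds $\int\psi\,d\mu-\eta$. Along $\mathbf v$, the average of $\varphi$ exceeds $3/4$. Repeating the loops, we may assume that they have the same length $\ell$. Then $\varphi(v_i)-\varphi(u_i)>1/2$ for some $i$, and so $d(u_i,v_i)>2\eps$.

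For large $k$, the average of $\psi$ along each of the loops $\mathbf u^k\mathbf u$ and $\mathbf u^k\mathbf v$ exceeds $\int\psi\,d\mu-2\eta$. Put $N=(k+1)\ell$. Let $Z_0$ be the set of points whose orbits stay within distance at most $\eps$ of some infinite concatenation of these two loops. This set is compact and $f^N$-invariant. The concatenation is uniquely determined by the point and depends on it continuously, and by shadowing every concatenation occurs. So $(Z_0,f^N)$ factors onto the full shift on two symbols. Hence the compact invariant set $Z=\bigcup_{i<N}f^i(Z_0)$ carries an ergodic measure $\tilde\mu$ of positive entropy. At every point of $Z$, the lower limit of the Birkhoff averages of $\psi$ is at least $\int\psi\,d\mu-3\eta$. Therefore $\int\psi\,d\tilde\mu\ge\int\psi\,d\mu-3\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:pressure}}]
If $\htop(f)=0$, then $I(f)=\emptyset$ by Lemma~\ref{lem:omega}, and both sides equal $-\infty$. Suppose that $\htop(f)>0$. By Lemma~\ref{lem:shad} and Theorem~\ref{thm:main}, for all $\varphi$ in a residual set and all $\psi$,
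$$P(I(f),\psi)\ge P(I_\varphi(f),\psi)\ge P^+(\psi).$$

For the converse we may assume that $P^+(\psi)<\infty$. Fix $\theta>P^+(\psi)$, $\delta>0$, and a countable dense set $D\subset X$. Write $B_n=B_{[0,n)}$ and $S_n\psi=\sum_{i<n}\psi\circ f^i$, and put
$$\sigma(\delta)=\sup\{|\psi(u)-\psi(u')|:d(u,u')\le\delta\}.$$

Let $x\in I(f)$. By Lemma~\ref{lem:omega} and the definition of pressure through spanning sets \cite[Chapter 9]{Wa}, there are $n$ and a finite set $E$ such that
\begin{equation}\label{eq:cover}
\omega(x)\subset O:=\bigcup_{u\in E}B_n(u,\delta),\qquad\sum_{u\in E}e^{-\theta n+S_n\psi(u)}<\frac12.
\end{equation}
Starting from an $(n,\delta/2)$-spanning set and moving its points slightly, we may take $E\subset D$. Since $O$ is open, for some $m\ge1$ the point $x$ belongs to
$$Z=\{x':f^ix'\in O\text{ for all }i\ge m\}.$$
There are only countably many triples $(n,E,m)$. So $I(f)$ is covered by countably many sets $Z$ of this form, each satisfying the inequality in \eqref{eq:cover}.

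Fix one such $Z$, and cover $X$ by finitely many balls $B_m(u,\delta)$, say $C$ of them. Let $k\ge1$. For each of these balls $B$ and each $(u_0,\dots,u_{k-1})\in E^k$ consider the set
$$B\cap\bigcap_{l<k}f^{-(m+ln)}B_n(u_l,\delta).$$
These sets cover $Z$. If such a set contains a point $x'$, then it is contained in $B_{m+kn}(x',2\delta)$, and
$$S_{m+kn}\psi(x')\le m\|\psi\|+\sum_{l<k}S_n\psi(u_l)+kn\,\sigma(\delta).$$
Put $\theta'=\theta+\sigma(\delta)$ and pick one $x'$ from each nonempty set. By \eqref{eq:cover},
$$\sum_{x'}e^{-\theta'(m+kn)+S_{m+kn}\psi(x')}\le Ce^{m(\|\psi\|-\theta')}2^{-k}.$$
The right side tends to $0$ as $k\to\infty$, so $P(Z,\psi,2\delta)\le\theta+\sigma(\delta)$. The same bound holds for the countable union, and hence for $I(f)$. Letting $\delta\to0$ and then $\theta\to P^+(\psi)$, we obtain $P(I(f),\psi)\le P^+(\psi)$.
\end{proof}

\end{document}
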